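\documentclass[a4paper,10pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{thmABC}{Theorem}
\renewcommand{\thethmABC}{\Alph{thmABC}}

\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}

\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Der}{\operatorname{Der}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\lr}{\operatorname{lr}}
\newcommand{\pvr}{\operatorname{pvr}}
\newcommand{\ab}{\mathrm{ab}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\bM}{\mathbf{M}}
\newcommand{\bN}{\mathbf{N}}
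\newcommand{\bP}{\mathbf{P}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\gen}[1]{\langle #1\rangle}

\numberwithin{equation}{section}

\title[Random generation of open subgroups]{Random generation of open subgroups \\ and the lower rank}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In this article we determine how many random elements of a compact $p$-adic analytic group $G$ are needed to generate an open subgroup almost surely. This number, the probabilistic virtual rank, is either the lower rank of $G$ or one more, and the action of $G$ on the abelianisation of its Lie algebra decides between the two. For $p$-adic analytic pro-$p$ groups with $p$ odd the two ranks always agree. This answers a question of Klopsch, Vannacci and Veronelli. We also express the probability that $k$ random elements of $G$ generate an open subgroup by a finite formula, which shows that it is rational.

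In addition, we prove that in every profinite group of polynomial subgroup growth the probabilistic virtual rank exceeds the lower rank by at most two, and that this bound is attained. The main step is a lifting theorem for normal subgroups of finite rank in profinite groups.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Haar measure turns a profinite group into a probability space, and the subgroups generated by random elements have been studied from many angles; see \cite{KaLu,Mann,MS} and \cite[Chapter~11]{LS}. A random tuple lies in any given open subgroup with positive probability, so the most one can ask for almost surely is that it generates a subgroup of finite index. The number of elements this requires has been computed for a few families of groups, each by its own method. In this article we compute it for all compact $p$-adic analytic groups, and we locate it within three consecutive integers for all groups of polynomial subgroup growth.

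For a profinite group $G$, let $Q(G,k)$ be the probability that $k$ independent Haar-random elements topologically generate an open subgroup. This function was introduced by Mann \cite{Mann}. Following Klopsch, Vannacci and Veronelli \cite{KVV}, the \emph{probabilistic virtual rank} of $G$ is
\[
  \pvr(G)=\inf\{k\ge 0\mid Q(G,k)=1\}.
\]
Its deterministic counterpart is the \emph{lower rank} $\lr(G)$, the least $d$ such that every open subgroup of $G$ contains an open subgroup generated by $d$ elements. As observed by Shalev \cite[Section~5.3]{Shalev}, one always has
\begin{equation}\label{eq:lower}
  \lr(G)\le \pvr(G).
\end{equation}
If $G$ is compact $p$-adic analytic with Lie algebra $L$ over $\Q_p$, then by a theorem of Lubotzky and Mann \cite{LM} the lower rank equals $d(L)$, the minimal number of generators of $L$.

Much less is known about upper bounds. Mann and Shalev \cite{MS} bounded $\pvr(G)$ for $p$-adic analytic pro-$p$ groups by a function of the dimension. Barnea and Larsen \cite{BL} proved that $\pvr(G)=2$ for compact open subgroups of semisimple groups over local fields. Recently, equality in \eqref{eq:lower} was established for open subgroups of finitely generated powerful pro-$p$ groups and, when $p$ is odd, for finitely generated virtually nilpotent pro-$p$ groups \cite[Theorem~D]{KVV}. It fails for the dihedral group $\Z_p\rtimes C_2$. The authors of \cite{KVV} ask whether $\pvr(G)-\lr(G)$ is bounded on $p$-adic analytic pro-$p$ groups \cite[Question~7.5]{KVV}, and they raise the problem of characterising the groups in this class for which it vanishes. We settle both points in Section~\ref{sec:analytic}, without assuming that $G$ is a pro-$p$ group. Write $L^{\ab}=L/[L,L]$.

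\begin{thmABC}\label{thmABC:analytic}
Let $G$ be an infinite compact $p$-adic analytic group with Lie algebra $L$. If $\dim L^{\ab}=d(L)$ and some element of $G$ acts on $L^{\ab}$ as a scalar different from $1$, then
\[
  \pvr(G)=\lr(G)+1.
\]
In all other cases $\pvr(G)=\lr(G)$.
\end{thmABC}

An open subgroup of $G$ acts trivially on $L^{\ab}$, so the scalar in the theorem is a root of unity in $\Q_p$. It follows that $\pvr(G)=\lr(G)$ for \emph{every} $p$-adic analytic pro-$p$ group with $p$ odd. For $p=2$ the only possible scalar is $-1$.

Below the threshold $\pvr(G)$ the function $Q(G,k)$ can take values strictly between $0$ and $1$, and these can be described as well. Fix an open normal uniform subgroup $U$ of $G$. For $U\le K\le G$, let $\delta(K)$ be the least number of generators of an open subgroup $H$ with $HU=K$. For a finite group $F$, let $\varphi_k(F)$ be the number of generating $k$-tuples of $F$.

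\begin{thmABC}\label{thmABC:formula}
Let $G$ be a compact $p$-adic analytic group and let $U$ be as above. Then, for all $k\ge1$,
\[
  Q(G,k)=\frac{1}{|G:U|^k}\sum_{\substack{U\le K\le G\\ \delta(K)\le k}}\varphi_k(K/U).
\]
In particular, $Q(G,k)$ is a rational number.
\end{thmABC}

The proof of Theorem~\ref{thmABC:analytic} lifts a random tuple through one normal section at a time, and it uses very little about the part of the group lying above that section. In Section~\ref{sec:finite-rank} we exploit this to show that normal subgroups of finite rank do not affect $Q(G,k)$ once $k$ is slightly larger than the lower rank. Recall that a profinite group has \emph{finite rank} if there is a bound on the number of generators of its closed subgroups.

\begin{thmABC}\label{thmABC:extension}
Let $G$ be a profinite group of finite lower rank and let $N$ be a closed normal subgroup of $G$.
\begin{enumerate}[(i)]
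\item If $N$ is $p$-adic analytic, then $Q(G,k)=Q(G/N,k)$ for all $k\ge\lr(G)+1$.
\item If $N$ has finite rank, then $Q(G,k)=Q(G/N,k)$ for all $k\ge\lr(G)+2$.
\end{enumerate}
\end{thmABC}

Since $\lr(G)\le\lr(G/N)+\lr(N)$ by \cite[Proposition~2.6]{KVV}, it follows that $\pvr(G)$ is finite whenever $N$ has finite rank and $\pvr(G/N)$ is finite.

Finally, we turn to groups of \emph{polynomial subgroup growth}, that is, groups with at most $n^c$ open subgroups of index $n$ for some constant $c$. All groups of finite rank are of this kind. Here the Borel--Cantelli lemma shows that $\pvr(G)$ is finite, with a bound that depends on $c$; see \cite{Mann,MS}. In Section~\ref{sec:psg} we remove this dependence.

\begin{thmABC}\label{thmABC:psg}
Let $G$ be a profinite group of polynomial subgroup growth. Then
\[
  \lr(G)\le\pvr(G)\le\lr(G)+2.
\]
\end{thmABC}

For each positive value of the lower rank all three possibilities occur, already among virtually abelian groups; see Appendix~\ref{app:examples}. Some hypothesis on $G$ is necessary, because the difference is unbounded on Cartesian products of finite simple groups \cite[Proposition~9.3]{KVV}. Theorem~\ref{thmABC:psg} depends on the classification of finite simple groups through the results quoted in Section~\ref{sec:psg}.

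Our arguments adapt three known ideas. Counting complements of an abelian normal subgroup by cocycles goes back to Gasch\"utz \cite{Ga59}. The use of cocycles as first-order deformations is due to Weil \cite{Weil}. The treatment of semisimple Lie algebras extends the characteristic zero case of \cite{BL} to groups which induce outer automorphisms.

\vspace*{1em}

\noindent\textit{Notation.}
Subgroups of profinite groups are closed, and homomorphisms, representations and cocycles are continuous. For $x\in G^k$ we write $\gen{x}$ for the closed subgroup generated by the entries of $x$, and tuples are multiplied entry by entry. The minimal number of topological generators of $G$ is $d(G)$. We use \cite{DDMS} as our reference for $p$-adic analytic groups.

\section{Lifting tuples and counting cocycles}\label{sec:lifting}

All groups in this article have only countably many open subgroups. The tuples which generate a given open subgroup form a closed set, so the events we consider are measurable.

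\begin{defn}
A normal subgroup $N$ of a profinite group $G$ is \emph{$k$-negligible} in $G$ if, for every $x\in G^k$ such that $\gen{x}N$ is open, the subgroup $\gen{ux}$ is open for almost all $u\in N^k$.
\end{defn}

\begin{lem}\label{lem:negligible}
Let $M\le N$ be normal subgroups of $G$.
\begin{enumerate}[(i)]
\item If $N$ is finite, then $N$ is $k$-negligible.
\item If $N$ is $k$-negligible, then $Q(G,k)=Q(G/N,k)$.
\item If $M$ is $k$-negligible in $G$ and $N/M$ is $k$-negligible in $G/M$, then $N$ is $k$-negligible in $G$.
\end{enumerate}
\end{lem}
\begin{proof}
Part (i) is clear. If $x\in G^k$ and $u\in N^k$ are independent and Haar-random, then $ux$ is Haar-random in $G^k$, so (ii) follows from Fubini's theorem. For (iii), let $\gen{x}N$ be open. For almost all $u\in N^k$ the group $\gen{ux}M$ is open, and for each such $u$ the group $\gen{vux}$ is open for almost all $v\in M^k$. Since $vu$ is Haar-random in $N^k$, the claim follows.
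\end{proof}

The lower rank enters our arguments through the next estimate. For a representation $W$ of a profinite group $K$, let $W_f$ be the subspace of vectors whose stabiliser is open. It is a subrepresentation.

\begin{lem}\label{lem:cocycles}
Let $K$ be a profinite group with an open subgroup $K_0$ such that $d(K_0)\le d$.
\begin{enumerate}[(i)]
\item If $W$ is a finite-dimensional representation of $K$ over $\Q_p$, then
\[
  \dim Z^1(K,W)\le d\dim W+\dim W_f-\dim W^K.
\]
\item If $W$ is a finite-dimensional representation of $K$ over $\F_p$ and $p\nmid|K:K_0|$, then $|Z^1(K,W)|\le|W|^{d+1}$.
\end{enumerate}
\end{lem}
\begin{proof}
In both cases $|K:K_0|$ is invertible in the ground field, so the restriction map $H^1(K,W)\to H^1(K_0,W)$ is injective. A cocycle on $K_0$ is determined by its values on $d$ generators. Therefore
\[
  \dim H^1(K,W)\le d\dim W-(\dim W-\dim W^{K_0}).
\]
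The coboundaries of $K$ form a space of dimension $\dim W-\dim W^K$, and so
\[
  \dim Z^1(K,W)\le d\dim W+\dim W^{K_0}-\dim W^K.
\]
As $W^{K_0}\subseteq W_f$, both assertions follow.
\end{proof}

We recall some properties of a uniform pro-$p$ group $N$ from \cite[Chapters 4, 6 and 9]{DDMS}. The group $N$ is torsion-free. The logarithm identifies it with a Lie lattice $\Lambda$ in its Lie algebra $A$, and automorphisms of $N$ act linearly on $\Lambda$. Multiplication is given by the Campbell--Hausdorff series, whose coordinates in a basis of $\Lambda$ are \emph{restricted} power series over $\Z_p$: their coefficients tend to $0$. The subgroups $N_j=\exp(p^j\Lambda)$ are characteristic, and the logarithm induces isomorphisms
\begin{equation}\label{eq:layers}
  N_j/N_{2j}\cong p^j\Lambda/p^{2j}\Lambda\cong\Lambda/p^j\Lambda
\end{equation}
which commute with all automorphisms of $N$. Every ideal $B$ of $A$ is $N$-invariant, and $\exp(\Lambda\cap B)$ is a normal uniform subgroup of $N$ with Lie algebra $B$ and with uniform quotient. Every compact $p$-adic analytic group has an open characteristic uniform subgroup.

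The following lemma says that complements can be frequent only if the space of cocycles is as large as possible.

\begin{lem}\label{lem:complements}
Let $N$ be a normal uniform subgroup of a profinite group $K$, with Lie algebra $A$. Let $x\in K^k$ satisfy $\gen{x}N=K$ and put
\[
  Y=\{u\in N^k\mid\gen{ux}\cap N=1\}.
\]
Then for almost all $u\in Y$ the group $H=\gen{ux}$ satisfies $\dim Z^1(H,A)=k\dim A$.
\end{lem}
\begin{proof}
The set $Y$ is closed, since it is defined by the equations $r(ux)=1$, where $r$ runs over the profinite words with $r(x)\in N$. By Lebesgue's density theorem, for almost all $u\in Y$ the proportion of the coset $N_j^ku$ which lies in $Y$ tends to $1$ as $j\to\infty$. Fix such a $u$. After replacing $x$ by $ux$ we may assume that $u=1$ and $H=\gen{x}$.

Let $v\in Y\cap N_j^k$. Then $\gen{vx}$ is a complement to $N$ contained in $N_jH$. Hence it has the form $\{c(h)h\mid h\in H\}$ for a continuous map $c\colon H\to N_j$ with
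\[
  c(hh')=c(h)\cdot hc(h')h^{-1}\qquad\text{and}\qquad c(x_i)=v_i.
\]
By \eqref{eq:layers}, the reduction of $c$ modulo $N_{2j}$ is a cocycle with values in $\Lambda/p^j\Lambda$. Now consider evaluation at $x_1,\dots,x_k$, which is an injective homomorphism
\[
  Z^1(H,\Lambda/p^j\Lambda)\longrightarrow(\Lambda/p^j\Lambda)^k.
\]
For large $j$ its image contains more than half of the target, so it is bijective.

Thus, given $\lambda\in\Lambda^k$, for each large $j$ there is a unique cocycle modulo $p^j$ which sends $x_i$ to $\lambda_i$ for all $i$. By uniqueness these cocycles are compatible, and their limit lies in $Z^1(H,\Lambda)$. We conclude that $Z^1(H,A)\cong A^k$.
\end{proof}

\begin{cor}\label{cor:abelian}
In Lemma~\ref{lem:complements}, suppose that $N$ is abelian, that $A$ is an irreducible representation of $K$ and that $\dim Z^1(K,A)\le k\dim A$. Then $\gen{ux}$ is open in $K$ for almost all $u\in N^k$.
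\end{cor}
\begin{proof}
The group $\gen{ux}\cap N$ is normalised by $\gen{ux}N=K$, so it is trivial or open in $N$. It therefore suffices to show that $Y$ is a null set. If it is not, Lemma~\ref{lem:complements} gives a complement $H\cong K/N$ with $\dim Z^1(H,A)=k\dim A$. By inflation we obtain a subspace of $Z^1(K,A)$ of this dimension which consists of cocycles vanishing on $N$. The projection $nh\mapsto\log n$, for $n\in N$ and $h\in H$, is a cocycle which does not vanish on $N$. Hence $\dim Z^1(K,A)>k\dim A$, a contradiction.
\end{proof}

\section{Automorphisms of semisimple Lie algebras}\label{sec:semisimple}

In this section we deal with the non-abelian sections. For subgroups of the identity component of $\Aut(A)$, the next result is due to Barnea and Larsen \cite{BL}. We need to allow outer automorphisms and permutations of the simple ideals.

\begin{prop}\label{prop:semisimple}
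Let $A$ be a semisimple Lie algebra over $\Q_p$ and let $C$ be a compact open subgroup of $\Aut(A)$. Then $Q(C,k)=1$ for all $k\ge2$.
\end{prop}

We use three classical facts. Let $\bG$ be a linear algebraic group over an algebraically closed field of characteristic zero whose identity component $\bG^\circ$ is semisimple.
\begin{enumerate}[(a)]
\item The homomorphisms from a given finite group to $\bG$ fall into finitely many orbits under conjugation by $\bG^\circ$. This follows from Weil's rigidity theorem \cite{Weil}.
\item The connected semisimple subgroups of $\bG^\circ$ fall into finitely many conjugacy classes; see \cite{Richardson}.
\item For every non-trivial connected unipotent subgroup $\mathbf{V}$ of $\bG^\circ$ there is a proper parabolic subgroup of $\bG^\circ$ which is stable under all automorphisms of $\bG^\circ$ that stabilise $\mathbf{V}$; see \cite[Proposition~3.1]{BT}.
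\end{enumerate}

\begin{proof}[Proof of Proposition~\ref{prop:semisimple}]
Let $n=\dim A$, which we may assume to be positive. Let $\Omega$ be an algebraic closure of $\Q_p$ and put $\bG=\Aut(A_\Omega)$, where $A_\Omega=\Omega\otimes A$. We identify $A$ with $\Der(A)$, the Lie algebra of $C$, by means of $\ad$. Thus $\bG$ has dimension $n$ and $\bG^\circ$ is semisimple.

First note that if $Z$ is a subvariety of $\bG^k$ with $\dim Z<kn$, then $Z\cap C^k$ is a null set. Indeed, the Zariski closure of $Z\cap C^k$ is defined over $\Q_p$ and has dimension less than $kn$. Stratifying it by smooth subvarieties, we see that its $\Q_p$-points form a finite union of analytic submanifolds of dimension less than $kn$.

Let $x\in C^k$ be such that $H=\gen{x}$ is not open. The Lie algebra $\fh$ of $H$ is then a proper $H$-invariant subalgebra of $A$. We show that each of the following two cases occurs only on a null set.

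\smallskip
\emph{Case 1: $\fh$ is an ideal.} The complementary ideal $B\ne0$ is $H$-invariant and commutes with $\fh$, so $H$ acts on $B$ through a finite group. As $A$ has finitely many ideals, we may fix $B$. The stabiliser of $B$ in $C$ is open, and it maps onto a compact open subgroup of $\Aut(B)$. So it is enough to see that the $k$-tuples in $\Aut(B)$ which generate a finite group form a null set. By (a), they lie in countably many orbits under simultaneous conjugation. Each orbit has dimension at most $\dim B<k\dim B$, and the observation above, applied to $B$, finishes this case.

\smallskip
\emph{Case 2: $\fh$ is not an ideal.} Let $\bM$ be the Zariski closure of $H$ in $\bG$, with Lie algebra $\fm\subseteq A_\Omega$. We have $\fh_\Omega\subseteq\fm$, and $[\fm,\fh_\Omega]\subseteq\fh_\Omega$ because $\bM$ stabilises $\fh_\Omega$. If $\fm$ were an ideal of $A_\Omega$, it would be a direct summand, and its ideal $\fh_\Omega$ would be an ideal of $A_\Omega$. Therefore $\bM^\circ$ is not normal in $\bG^\circ$.

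We claim that $\bM$ normalises a subgroup $\bP$ of $\bG^\circ$ which is not normal in $\bG^\circ$ and which is parabolic, a torus, or connected semisimple. If the unipotent radical of $\bM^\circ$ is non-trivial, use (c). If $\bM^\circ$ is reductive but not semisimple, take its connected centre. If $\bM^\circ$ is semisimple, take $\bP=\bM^\circ$.

These subgroups lie in countably many $\bG^\circ$-conjugacy classes: there are finitely many classes of parabolic subgroups, a maximal torus has countably many subtori, and (b) covers the last type. Fix $\bP$, let $\bN$ be its normaliser in $\bG$ and let $e=\dim\bN$. As $\bP$ is not normal in $\bG^\circ$, we have $e<n$. The tuples which normalise some conjugate of $\bP$ form the constructible set
\[
  \bigcup_{g\in\bG^\circ}(g\bN g^{-1})^k,
\]
whose dimension is at most $(n-e)+ke$. This is less than $kn$ because $k\ge2$, and the proof is complete.
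\end{proof}

\section{Compact \texorpdfstring{$p$}{p}-adic analytic groups}\label{sec:analytic}

In this section we prove Theorems~\ref{thmABC:analytic} and~\ref{thmABC:formula}.

\subsection{The probabilistic virtual rank}

Fix $k\ge1$. We call a compact $p$-adic analytic group $G$ with Lie algebra $L$ \emph{$k$-admissible} if $d(L)\le k$ and, in case $\dim L^{\ab}=k$, no element of $G$ acts on $L^{\ab}$ as a scalar different from $1$. Note that $\dim L^{\ab}\le d(L)$, so every $G$ is $(d(L)+1)$-admissible.

Open subgroups of $k$-admissible groups are clearly $k$-admissible. So are quotients: if a quotient of $L$ has an abelianisation of dimension $k$, then this abelianisation is $L^{\ab}$ itself.

\begin{lem}\label{lem:admissible}
Let $K$ be $k$-admissible and let $W$ be a finite-dimensional irreducible representation of $K$ over $\Q_p$. Then $\dim Z^1(K,W)\le k\dim W$.
\end{lem}
\begin{proof}
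Let $L$ be the Lie algebra of $K$ and let $w=\dim W$. We have $\lr(K)=d(L)\le k$. If $W_f=0$, or if $K$ acts trivially on $W$, the claim follows from Lemma~\ref{lem:cocycles}(i).

In the remaining case $W^K=0$ and some open normal subgroup $U$ acts trivially on $W$. Restriction embeds $H^1(K,W)$ into the space of $K$-equivariant homomorphisms $U\to W$. As $W$ is torsion-free, such a homomorphism is determined by its differential, which factors through $L^{\ab}$. Hence
\[
  \dim Z^1(K,W)\le w+h,\qquad\text{where } h=\dim\Hom_K(L^{\ab},W).
\]
The group $K$ acts on $L^{\ab}$ through a finite quotient, so $L^{\ab}$ is a semisimple representation. If $m$ is the multiplicity of $W$ in it, then
\[
  h=m\dim\End_K(W)\le mw\le\dim L^{\ab}\le k.
\]
We must show that $w+h\le kw$. This is clear if $m=0$. If $m\ge1$ and $w\ge2$, then $k\ge2$, and $w+h\le w+k\le kw$. Finally, let $w=1$, so that $h=m$. If $m=k$, then $L^{\ab}$ is a sum of $k$ copies of the non-trivial character $W$, contrary to admissibility. Thus $1+h\le k$.
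\end{proof}

\begin{lem}\label{lem:abelian-negligible}
Let $G$ be $k$-admissible. Then every normal subgroup $N\cong\Z_p^n$ is $k$-negligible in $G$.
\end{lem}
\begin{proof}
We use induction on $n$, the case $n=0$ being trivial. Let $x\in G^k$ be such that $K=\gen{x}N$ is open, and let $A=\Q_p\otimes N$. If $A$ is an irreducible representation of $K$, then Lemma~\ref{lem:admissible} and Corollary~\ref{cor:abelian} show that $\gen{ux}$ is open for almost all $u\in N^k$.

Otherwise choose a $K$-invariant subspace $0\ne B\ne A$ and put $M=N\cap B$. The groups $M$ and $N/M$ are torsion-free of dimension less than $n$, and $K$ and $K/M$ are $k$-admissible. By induction and Lemma~\ref{lem:negligible}(iii), $N$ is $k$-negligible in $K$. This gives the same conclusion for $x$.
\end{proof}

\begin{prop}\label{prop:admissible}
If $G$ is $k$-admissible, then $Q(G,k)=1$.
\end{prop}
\begin{proof}
We use induction on the dimension of the Lie algebra $L$ of $G$, and we may assume that $L\ne0$. If $L$ is semisimple, then $k\ge d(L)\ge2$, and the adjoint representation $G\to\Aut(L)$ has finite kernel and open image. The result follows from Proposition~\ref{prop:semisimple} and Lemma~\ref{lem:negligible}.

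If $L$ is not semisimple, the last non-zero term $A$ of the derived series of its radical is an abelian $G$-invariant ideal. Let $U$ be an open normal uniform subgroup of $G$. Then $N=\exp(A\cap\log U)$ is a normal subgroup of $G$ isomorphic to $\Z_p^n$ with $n\ge1$. By Lemma~\ref{lem:abelian-negligible} and induction, $Q(G,k)=Q(G/N,k)=1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmABC:analytic}]
Let $d=d(L)=\lr(G)$. By \eqref{eq:lower} and Proposition~\ref{prop:admissible} we have $d\le\pvr(G)\le d+1$, and $\pvr(G)=d$ if $G$ is $d$-admissible. It remains to prove that $Q(G,d)<1$ when $\dim L^{\ab}=d$ and some $g\in G$ acts on $L^{\ab}$ as a scalar $\lambda\ne1$.

Let $U$ be an open normal uniform subgroup of $G$. Passing to a quotient can only increase $Q(G,d)$, so we may factor out $\exp([L,L]\cap\log U)$. Then $U\cong\Z_p^d$ and $g$ acts on $U$ as multiplication by $\lambda$. With positive probability all entries of $x\in G^d$ lie in the coset $Ug$, and we assume that they do.

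The elements $x_ix_d^{-1}$ with $i<d$ generate a subgroup $B\le U$ of dimension at most $d-1$. It is normalised by $x_d$, which acts as a scalar. Moreover, $x_d^{|G:U|}$ is an element of $U$ centralised by $x_d$, so it is trivial because $\lambda\ne1$. Hence $B$ has finite index in $\gen{x}$, and $\gen{x}$ is not open.
\end{proof}

\subsection{The values of \texorpdfstring{$Q(G,k)$}{Q(G,k)}}

We recall Gasch\"utz's lemma \cite{Ga55}, in the form \cite[Proposition~2.5.4]{RZ}: if a profinite group $H$ satisfies $d(H)\le k$, then every generating $k$-tuple of a quotient of $H$ lifts to a generating $k$-tuple of $H$.

\begin{proof}[Proof of Theorem~\ref{thmABC:formula}]
Consider a coset $U^kx$ in $G^k$ and put $K=\gen{x}U$. Exactly $\varphi_k(K/U)$ cosets give rise to the same group $K$. If $\delta(K)>k$, then no tuple in the coset generates an open subgroup. So we only have to show that almost every tuple in the coset does when $\delta(K)\le k$.

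Choose an open subgroup $H$ with $HU=K$ and $d(H)\le k$. Gasch\"utz's lemma, applied to $H\to K/U$, gives $y\in U^kx$ with $\gen{y}=H$. Let $R$ be the set of words $w$ in the abstract free group of rank $k$ such that $w(y)\in U$. For $u\in U^k$, the elements $w(uy)$ with $w\in R$ are dense in $\gen{uy}\cap U$, so their logarithms span the Lie algebra of $\gen{uy}$. Let $n=\dim G$ and fix a basis of $\log U$. Since $\gen{y}$ is open, there are $w_1,\dots,w_n\in R$ such that
\[
  f(u)=\det\bigl(\log w_1(uy),\dots,\log w_n(uy)\bigr)
\]
does not vanish at $u=1$. Whenever $f(u)\ne0$, the group $\gen{uy}$ is open.

Each $w_j(uy)$ is a product of conjugates of the $u_i^{\pm1}$ by fixed elements of $G$, followed by the fixed element $w_j(y)\in U$. Conjugation is linear on $\log U$, and multiplication is given by restricted power series over $\Z_p$. Hence $f$ is a non-zero restricted power series in the $kn$ coordinates of $\log u_1,\dots,\log u_k$. In one variable such a series has finitely many zeros in $\Z_p$, by Strassmann's theorem. By Fubini's theorem and induction on the number of variables, the zero set of $f$ is null.
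\end{proof}

\section{Normal subgroups of finite rank}\label{sec:finite-rank}

In this section we prove Theorem~\ref{thmABC:extension}. By Lemma~\ref{lem:negligible}(ii), its two parts follow from Propositions~\ref{prop:one-prime} and~\ref{prop:all-primes} below.

\begin{prop}[Analytic normal subgroups]\label{prop:one-prime}
Let $G$ be a profinite group with $\lr(G)\le d$ and let $k\ge d+1$. Then every $p$-adic analytic normal subgroup $N$ is $k$-negligible in $G$.
\end{prop}
\begin{proof}
The hypothesis $\lr(G)\le d$ passes to open subgroups and to quotients. We use induction on $\dim N$. By Lemma~\ref{lem:negligible} we may assume that $N$ is uniform and non-trivial. In particular $d\ge1$ and $k\ge2$. Let $A$ be the Lie algebra of $N$, and let $x\in G^k$ be such that $K=\gen{x}N$ is open.

If $A$ has a $K$-invariant ideal $0\ne B\ne A$, put $M=\exp(B\cap\log N)$. The inductive hypothesis applies to $M$ in $K$ and to $N/M$ in $K/M$, and we conclude by Lemma~\ref{lem:negligible}(iii). So suppose that there is no such ideal. Considering the radical and the derived subalgebra, we see that $A$ is abelian or semisimple.

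If $A$ is abelian, then it is an irreducible representation of $K$. Lemma~\ref{lem:cocycles}(i) gives $\dim Z^1(K,A)\le(d+1)\dim A$, and Corollary~\ref{cor:abelian} applies.

Now let $A$ be semisimple and let $\rho\colon K\to\Aut(A)$ be the conjugation action. The group $\rho(N)$ is open in $\Aut(A)$, and for random $u\in N^k$ the tuple $\rho(ux)$ is uniformly distributed on a coset of $\rho(N)^k$ in $\rho(K)^k$. By Proposition~\ref{prop:semisimple}, the group $H=\gen{ux}$ almost surely has open image in $\Aut(A)$. When this happens, the Lie algebra of $H\cap N$ is invariant under an open subgroup of $\Aut(A)$, so it is an ideal of $A$. It is therefore invariant under $HN=K$, and $H\cap N$ is either open in $N$ or trivial.

Suppose that $H\cap N=1$ with positive probability. By Lemma~\ref{lem:complements} there is then a complement $H$ such that $\rho(H)$ is open and $\dim Z^1(H,A)=k\dim A$. A vector fixed by an open subgroup of $\Aut(A)$ is central in $A$, so $A_f=0$ for the action of $H$. Moreover $H\cong K/N$ has lower rank at most $d$. Lemma~\ref{lem:cocycles}(i) now gives $k\le d$, a contradiction.
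\end{proof}

For groups of finite rank we have to control all primes at once. This is where the second additional element is used.

\begin{prop}[Normal subgroups of finite rank]\label{prop:all-primes}
Let $G$ be a profinite group with $\lr(G)\le d$ and let $k\ge d+2$. Then every normal subgroup $N$ of finite rank is $k$-negligible in $G$.
\end{prop}
\begin{proof}
A profinite group of finite rank is pronilpotent-by-soluble-by-finite \cite[Theorem~8.4.1]{Wilson}. Taking the upper Fitting series of the prosoluble radical, we obtain a finite series of characteristic subgroups of $N$ whose factors are pronilpotent or finite. By Lemma~\ref{lem:negligible} we may therefore assume that $N=\prod_pN_p$ is pronilpotent, say of rank $r$. Write $N_{p'}=\prod_{q\ne p}N_q$.

Let $x\in G^k$ be such that $K=\gen{x}N$ is open, let $u\in N^k$ be random and put $H=\gen{ux}$. Since $HN=K$ and $H\cap N$ is the product of its Sylow subgroups, we have
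\begin{equation}\label{eq:index}
  |K:H|=\prod_p|N_p:H\cap N_p|=\prod_p|K:HN_{p'}|.
\end{equation}
Pro-$p$ groups of finite rank are $p$-adic analytic. By Proposition~\ref{prop:one-prime}, applied to the groups $K/N_{p'}$, almost surely every factor in \eqref{eq:index} is finite. We have to show that almost surely only finitely many factors differ from $1$.

Fix an open subgroup $K_0\le K$ with $d(K_0)\le d$ and let $p\nmid|K:K_0|$. If $HN_{p'}\ne K$, then $H$ lies in a maximal open subgroup $M$ of $K$ which contains $N_{p'}$ and satisfies $MN=K$. We count these subgroups $M$. Each of them contains $\Phi(N_p)$, because $\Phi(N_p)\le\Phi(K)$. Hence $M\cap N$ is normal in $K$, and $W=N/(M\cap N)$ is an irreducible representation of $K$ over $\F_p$. It is a quotient of $N_p/\Phi(N_p)$, so there are at most $r$ possibilities for its isomorphism type. Furthermore, $M$ is the zero set of the cocycle
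\[
  c\colon K\to W,\qquad c(nm)=n(M\cap N)\quad(n\in N,\ m\in M),
\]
and of each of its $p-1$ non-zero multiples. By Lemma~\ref{lem:cocycles}(ii), at most $|W|^{d+1}/(p-1)$ subgroups $M$ give rise to the same type $W$.

For fixed $M$, the values $c(u_ix_i)=c(u_i)+c(x_i)$ are independent and uniformly distributed in $W$. So $H\le M$ with probability $|W|^{-k}$. Altogether,
\[
  \operatorname{Prob}(HN_{p'}\ne K)\le\sum_W\frac{|W|^{d+1-k}}{p-1}\le\frac{r}{p(p-1)}.
\]
These bounds have a finite sum over $p$, and the Borel--Cantelli lemma completes the proof.
\end{proof}

\section{Groups of polynomial subgroup growth}\label{sec:psg}

In this section we prove Theorem~\ref{thmABC:psg}. We say that a Cartesian product of non-abelian finite simple groups has \emph{bounded multiplicities} if there is a number $b$ such that no isomorphism type occurs more than $b$ times. We need the following part of the structure theorem of Segal and Shalev \cite{SeSh}; see also \cite[Chapter~10]{LS}.

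\begin{thm}[Segal--Shalev]\label{thm:structure}
A profinite group $G$ of polynomial subgroup growth has normal subgroups $R\le G_1$ such that $R$ has finite rank, $G_1$ is open, $E=G_1/R$ is topologically perfect, and $E/Z(E)$ is a Cartesian product of non-abelian finite simple groups with bounded multiplicities.
\end{thm}

We also use two consequences of the classification of finite simple groups. First, by a theorem of Liebeck, Pyber and Shalev \cite{LPS}, there is an absolute constant $c$ such that every finite group has at most $cn^{3/2}$ core-free maximal subgroups of index $n$. Second, if $m(T)$ denotes the least index of a proper subgroup of a non-abelian finite simple group $T$, then there are $O(n)$ isomorphism types of $T$ with $m(T)\le n$. This follows from the known minimal degrees; see \cite[Chapter~5]{KlLi}. The way we combine these facts follows \cite{MS,Lubotzky}.

\begin{lem}\label{lem:simple-factors}
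Let $G$ be a profinite group with an open normal subgroup $S$ which is a Cartesian product of non-abelian finite simple groups with bounded multiplicities. Then $Q(G,k)=1$ for all $k\ge4$.
\end{lem}
\begin{proof}
Write $S=\prod_jS_j$, where $S_j$ is a product of at most $b$ copies of $T_j$ and the simple groups $T_j$ are pairwise non-isomorphic. It suffices to show that $S$ is $k$-negligible. Fix $x\in G^k$, and put $K=\gen{x}S$ and $K_j=K/\prod_{i\ne j}S_i$. Let $u\in S^k$ be random and let $H=\gen{ux}$.

The finite group $K_j$ has at most $2^{b+|G:S|}$ normal subgroups. Indeed, a normal subgroup $D$ meets $S_j$ in a product of some of the simple factors. Modulo this intersection, $D$ lies in the centraliser of $S_j/(D\cap S_j)$, which has order at most $|G:S|$. Grouping maximal subgroups by their cores, we find that $K_j$ has at most $c_1n^{3/2}$ maximal subgroups of index $n$, where $c_1$ does not depend on $j$.

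If $H$ does not map onto $K_j$, then its image lies in a maximal subgroup $M$ with $MS_j=K_j$. Such a subgroup has index at least $m(T_j)$, and it contains the image of $H$ with probability $|K_j:M|^{-k}$. So $H$ fails to map onto $K_j$ with probability at most
\[
  c_1\sum_{n\ge m(T_j)}n^{3/2-k}\le c_2\,m(T_j)^{-3/2}.
\]
Since only $O(n)$ of the numbers $m(T_j)$ are at most $n$, these bounds have a finite sum. By the Borel--Cantelli lemma, there is almost surely a finite set $J$ such that $H$ maps onto $K_j$ for all $j\notin J$. Then $H\cap S$ projects onto $S_j$ for all $j\notin J$. No two of these groups have a common composition factor, so $H\cap S$ projects onto $\prod_{j\notin J}S_j$. Hence $H$ is open.
\end{proof}

The centre in Theorem~\ref{thm:structure} is dealt with by an elementary argument.

\begin{lem}\label{lem:centre}
Let $E$ be a topologically perfect profinite group with centre $Z$ such that $E/Z$ is a Cartesian product of non-abelian finite simple groups. If $H\le E$ and $HZ$ is open, then $H$ is open.
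\end{lem}
\begin{proof}
Write $E/Z=E_1/Z\times E_2/Z$, where $E_2/Z$ is a product of finitely many simple factors and $E_1\le HZ$. For $e\in E_2$, the map $y\mapsto[y,e]$ induces a homomorphism from the topologically perfect group $E_1/Z$ to $Z$, so it is trivial. Thus $[E_1,E_2]=1$, and $E=E_1'E_2'$, where the dash denotes the closed derived subgroup. By Schur's theorem $E_2'$ is finite, so $E_1'$ is open. Finally, $E_1=(H\cap E_1)Z$ implies that $E_1'\le H$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmABC:psg}]
The first inequality is \eqref{eq:lower}. For the second we may assume that $d=\lr(G)$ is finite, and we put $k=d+2$. Let $R$ and $E$ be as in Theorem~\ref{thm:structure}. By Theorem~\ref{thmABC:extension}(ii) we have $Q(G,k)=Q(G/R,k)$, so we are done if $E$ is finite.

Suppose that $E$ is infinite. By Lemma~\ref{lem:centre}, applied to the trivial subgroup, $E/Z(E)$ is infinite too. It has no procyclic open subgroup, so $d\ge2$ and $k\ge4$. By Lemma~\ref{lem:simple-factors}, the subgroup $H$ generated by $k$ random elements of $G/R$ almost surely has open image modulo $Z(E)$. Lemma~\ref{lem:centre}, applied to $H\cap E$, shows that $H$ is then open.
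\end{proof}

\appendix

\section{Examples}\label{app:examples}

Here we collect some examples which illustrate the formulas and show that the bounds are sharp. Throughout, $d\ge1$, and $C_2$ acts on abelian groups by inversion.

\subsection{Analytic groups}

\begin{ex}[$\Z_p^d\rtimes C_2$]
Take $U=\Z_p^d$. Then $\delta(U)=d$, while $\pvr(G)=d+1$ by Theorem~\ref{thmABC:analytic}. Theorem~\ref{thmABC:formula} forces $\delta(G)=d+1$, and gives
\[
  Q(G,k)=\begin{cases}0&\text{if }k<d,\\ 2^{-d}&\text{if }k=d,\\ 1&\text{if }k>d.\end{cases}
\]
In particular, the bound on $k$ in Theorem~\ref{thmABC:extension}(i) cannot be lowered.
\end{ex}

\begin{ex}[$\Z_p\wr C_p$]
Take $U=\Z_p^p$, so that $\delta(U)=p$ and $\delta(G)=2$. Then $Q(G,k)=1-p^{-k}$ for $2\le k<p$, and $\pvr(G)=\lr(G)=p$.
\end{ex}

\begin{ex}[Virtually nilpotent pro-$2$ groups]
Let $F$ be a free nilpotent pro-$2$ group on $d$ generators, of any positive class, and let $G$ be its split extension by the involution which inverts each free generator. Then $d(L)=\dim L^{\ab}=d$ and the involution acts on $L^{\ab}$ as $-1$. Hence $\lr(G)=d$ and $\pvr(G)=d+1$.
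\end{ex}

\subsection{Groups involving all primes}

\begin{ex}[$\widehat{\Z}^d$]\label{ex:zhat}
This example is classical. The lower rank is $d$. The probability that $d$ random vectors fail to span $\F_p^d$ is at least $1/p$, and these events are independent for different primes. By the second Borel--Cantelli lemma, $Q(\widehat{\Z}^d,d)=0$. For $d+1$ vectors the probability of failure is at most $1/(p(p-1))$, and the image in each $\Z_p^d$ is almost surely open. Hence $\pvr(\widehat{\Z}^d)=d+1$.
\end{ex}

\begin{ex}[$\widehat{\Z}^d\rtimes C_2$]
Again the lower rank is $d$. With probability $2^{-d-1}$, all of $d+1$ random elements $x_0,\dots,x_d$ lie outside $\widehat{\Z}^d$. Conditionally on this event, the elements $x_ix_0^{-1}$ with $1\le i\le d$ are independent and Haar-random in $\widehat{\Z}^d$, and they generate a subgroup of index $2$ in $\gen{x_0,\dots,x_d}$. By Example~\ref{ex:zhat} this subgroup is almost surely not open. Theorem~\ref{thmABC:psg} now gives $\pvr(G)=d+2$. So Theorem~\ref{thmABC:extension}(ii) and Theorem~\ref{thmABC:psg} are sharp.
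\end{ex}

\end{document}
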